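\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\qedsymbol}{$\diamondsuit$}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\begin{center}
\textbf{A short proof of combinatorial rigidity for curve complexes.}

Claude. Autonomous unpublished manuscript
\end{center}

\noindent\textsc{Abstract}: Shackleton proved that a locally injective simplicial map from one curve complex to another of no greater complexity is induced by a homeomorphism, apart from a few necessary exceptions. We give a short proof of the full statement. The Ivanov--Korkmaz--Luo theorem on automorphisms is not assumed, and is recovered as a special case.

\medskip
\noindent\textsc{Keywords}: Curve complex, local embedding, Dehn twist.

\section*{\S0. Introduction.}

Harvey's curve complex [H] records only which curves on a surface can be made disjoint, yet it almost always determines the surface and its symmetries. For automorphisms this is the theorem of Ivanov [Iva], Korkmaz [K] and Luo [L]. Shackleton [Sha] extended it to maps which are only locally injective, and whose domain and codomain may belong to different surfaces. Our purpose is to simplify the proof.

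Surfaces are compact, connected and orientable, and their boundary components are called \emph{holes}. A surface $\Sigma$ of genus $g$ with $n$ holes has \emph{complexity} $\kappa(\Sigma)=3g+n-3$ and Euler characteristic $\chi(\Sigma)=2-2g-n$. A \emph{curve} is the isotopy class of a simple loop that neither bounds a disc nor is parallel to a hole. Writing $\iota$ for geometric intersection number, we say two curves \emph{cross} if $\iota>0$, and are \emph{disjoint} if they are distinct and $\iota=0$. A \emph{multicurve} is a set of pairwise disjoint curves. The maximal ones, the \emph{pants decompositions}, have $\kappa(\Sigma)$ elements.

For $\kappa(\Sigma)\geq2$, the simplices of the \emph{curve complex} $\C(\Sigma)$ are the multicurves. For $\kappa(\Sigma)=1$, it is the graph in which two curves are adjacent when $\iota=1$ (on the one-holed torus) or $\iota=2$ (on the four-holed sphere). A \emph{local embedding} is a simplicial map that is injective on the star of each vertex. Every simplicial embedding is one, so the following statement contains both Theorem 1 and Theorem 3 of [Sha].

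\begin{theorem}[Shackleton]\label{main}
Let $\kappa(\Sigma_1)\geq\kappa(\Sigma_2)\geq1$ and let $\phi:\C(\Sigma_1)\to\C(\Sigma_2)$ be a local embedding. If $\kappa(\Sigma_1)=\kappa(\Sigma_2)\leq3$, assume that the surfaces are homeomorphic or that one of them is a three-holed torus. If both are two-holed tori, assume also that a curve separates if and only if its image does. Then $\phi$ is induced by a homeomorphism $\Sigma_1\to\Sigma_2$.
\end{theorem}

The extra hypotheses are forced by hyperelliptic involutions; see [L]. Just four surfaces of positive complexity have $\chi\geq-2$: the four-holed sphere, the one-holed and two-holed tori, and the closed surface of genus two. Setting these aside leaves a statement with no exceptions, from which Theorem \ref{main} quickly follows.

\begin{theorem}\label{core}
Suppose $\chi(\Sigma_1),\chi(\Sigma_2)\leq-3$ and $\kappa(\Sigma_1)\geq\kappa(\Sigma_2)$. Then every local embedding $\phi:\C(\Sigma_1)\to\C(\Sigma_2)$ is induced by a homeomorphism.
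\end{theorem}

The proof in [Sha] uses adjacency graphs of pants decompositions to identify the type of each image curve, and then shows that the surfaces are homeomorphic. An induction produces homeomorphisms on all links, and these must be shown to be compatible. The proofs for automorphisms go through the arc complex [Iva, K], or use the homotopy type of $\C(\Sigma)$ [L]. A later approach builds finite rigid sets of curves and enlarges them until they exhaust the complex. See Aramayona--Leininger [AL1, AL2], Hern\'andez Hern\'andez [He1, He2, He3] and Irmak [Irm1, Irm2]. This requires numerous explicit configurations, depending on the genus. The last two authors also treat maps that merely preserve edges, which we do not.

Two observations let us omit all of these steps. The first is that $\phi$ respects the twisting of a curve about a ``dual'' curve up to a sign, and that this sign is constant along the curves of a standard generating set for the mapping class group. It follows that $\phi$ is determined by those curves, up to a reflection. The second is that, in positive genus, one of those curves crosses only one other. Cutting along it preserves $\chi$, so an induction on genus supplies a homeomorphism that is correct on all the standard curves but one. A power of a Dehn twist corrects the last. Only one link is used, and the induction never meets an exceptional surface.

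Several ingredients are borrowed, although we prove them here. Duality, and the test with three disjoint curves in Lemma \ref{nonsep}, are due to Behrstock--Margalit [BehrMar]. Detecting duality by a pentagon goes back to [Iva] and [L], and the first half of the proof of Lemma \ref{dual} adapts an argument given for tori in [AL1]. Lemma \ref{panel} is essentially Lemmas 5 and 6 of [Sha]. Luo [L] already exploits the two resolutions of a minimally intersecting pair, and Schmutz Schaller [Sch] bases a rigidity theorem on intersection number one. Induction by cutting appears in [L] and [Sha], and the use of a chain on the sphere in [AL1]. Passing from a finite set of curves to all curves by means of generators is the method of the exhaustion papers cited above. Our contribution is to combine the sign argument with the single cut, so that these ingredients suffice.

\section*{\S1. Local embeddings between curve complexes.}

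We orient all surfaces, and collapse holes to marked points when convenient. Curves and arcs are taken in minimal position, for instance as geodesics. The curves disjoint from a multicurve are identified with the curves of the \emph{pieces} obtained by cutting along it. The two pieces of a separating curve are its \emph{sides}. A curve is \emph{outer} if one side is a disc with two holes. When $\kappa\geq2$, outer curves correspond to arcs joining two different holes, and two outer curves are disjoint exactly when their arcs are disjoint, endpoints included.

Besides the classification of surfaces we use four classical facts. Here $T_\alpha$ denotes the left Dehn twist about $\alpha$.

\medskip
\noindent\textbf{(A) Slopes} [FMar, \S2.2]. In complexity one, $\C(\Sigma)$ is the Farey graph on $\mathbb{Q}\cup\{\infty\}$, and any two distinct curves fill $\Sigma$. Homeomorphisms induce all of $PGL_2(\mathbb{Z})$, which is transitive on ordered triangles. The Dehn twist (on the torus) or half twist (on the sphere) about $\infty$ is a unit translation.

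\medskip
\noindent\textbf{(B) Twisting} [FMar, Proposition 3.4]. If $\iota(\beta,\delta)=0$, then $\iota(T_\alpha^k\beta,\delta)=|k|\,\iota(\alpha,\beta)\,\iota(\alpha,\delta)$.

\medskip
\noindent\textbf{(C) Generators} [FMar, \S9.1], [LabP, Corollary 2.11]. Let $\chi(\Sigma)\leq-3$. View $\Sigma$ as the double of a planar surface $D$ with boundary circles $b_0,\dots,b_g$, the $n$ holes being marked points on $b_0$. We define the \emph{standard system} $A$ of curves as follows.

If $g=0$, it consists of the outer curves of $n-1$ of the $n$ arcs into which the holes divide $b_0$. The half twists about these generate the group of orientation preserving mapping classes.

If $g\geq1$, it consists of the Humphries curves. These are $b_1,\dots,b_g$ and the doubles of the following disjoint arcs in $D$: one from $b_i$ to $b_{i+1}$ for $1\leq i<g$; one from $b_0$ to $b_2$ if $g\geq2$; and $n+1$ parallel arcs from $b_0$ to $b_1$, with one hole between each consecutive pair. (For $g=1$, the first and last of these give the same curve.) The Dehn twists about these curves generate the group of orientation preserving mapping classes that fix each hole.

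\medskip
\noindent\textbf{(D) Hyperelliptic covers} (Birman and Viro; see [L, Lemma 2.1(a)]). The closed surface of genus two is the double cover of a six-holed sphere branched at all six holes. The two-holed torus is the double cover of a five-holed sphere branched at all holes but one, say $p$. In both cases, sending a curve to a component of its preimage is an isomorphism of curve complexes. The separating curves of the two-holed torus correspond to the arcs ending at $p$.

\medskip
On a surface of complexity at least two, call $\alpha$ and $\beta$ \emph{dual} if some separating curve has a side $Z$ of complexity one such that $\alpha$ and $\beta$ are adjacent vertices of $\C(Z)$. The pair fills $Z$, so we may write $Z(\alpha,\beta)$ for this side and $\partial(\alpha,\beta)$ for the separating curve. There are two kinds of dual pair. If $Z$ is a one-holed torus, we have two non-separating curves meeting once. If $Z$ is a disc with three holes, we have two outer curves whose arcs meet only in one common endpoint.

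Any two curves of $A$ are disjoint or dual, and joining the dual pairs makes $A$ into a tree. The reflection $\rho$ exchanging the two copies of $D$ fixes every curve of $A$.

We shall need one further configuration. Let $\alpha,\beta$ be dual on a surface $Y$ of complexity two, and choose $\delta$ dual to $\beta$ and disjoint from $\alpha$. On the two-holed torus, take a parallel copy of $\alpha$ pushed across one hole. On the five-holed sphere, prolong the path formed by the two arcs by a third. Then
\[
\gamma=\partial(\alpha,\beta),\quad \alpha,\quad \delta,\quad \varepsilon=\partial(\beta,\delta),\quad \beta
\]
are the successive vertices of a closed path in $\C(Y)$, which we call a \emph{pentagon}. Since $\C(Y)$ has no triangles, the five curves are distinct and $\delta$ crosses $\gamma$.

The plan is to show that $\phi$ preserves duality, to deduce that the standard system controls $\phi$, and then to run the induction. Until Theorem \ref{core} is proved we assume its hypotheses, so both complexities are at least two. Throughout, a prime denotes the image under $\phi$.

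\begin{lemma}\label{panel}
The two surfaces have the same complexity $\kappa$. If $R$ is a multicurve of $\kappa-1$ curves on $\Sigma_1$, then any two distinct curves disjoint from $R$ have images that cross, and that fill the unique complexity one piece of $R'$.
\end{lemma}

\begin{proof}
A multicurve is sent to a multicurve of the same size, so $\kappa(\Sigma_1)\leq\kappa(\Sigma_2)$. The pieces of $R'$ are pairs of pants, except for one of complexity one. The two curves lie in the star of any curve of $R$, so their images are distinct curves of that piece. Now apply (A).
\end{proof}

\begin{lemma}\label{dual}
If $\alpha,\beta$ are dual, then so are $\alpha',\beta'$. Moreover, $\phi$ sends $\partial(\alpha,\beta)$ to $\partial(\alpha',\beta')$, and sends the curves of $Z(\alpha,\beta)$ injectively to curves of $Z(\alpha',\beta')$.
\end{lemma}

\begin{proof}
Let $\gamma=\partial(\alpha,\beta)$, let $W$ be its side other than $Z(\alpha,\beta)$, and let $Q$ be a pants decomposition of $W$. Thus $Q$ has $\kappa-2$ curves. By Lemma \ref{panel}, $\phi$ sends the curves of $Z(\alpha,\beta)$ injectively into the complexity one piece $V$ of $Q'\cup\{\gamma'\}$, and $\alpha',\beta'$ fill $V$.

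We first show that $V$ is a side of $\gamma'$. Given $\mu\in Q$, choose a curve $\nu\neq\mu$ of $W$ disjoint from $Q-\{\mu\}$. Lemma \ref{panel}, applied to $(Q-\{\mu\})\cup\{\alpha,\gamma\}$, shows that $\nu'$ crosses $\mu'$. But $\nu'$ is disjoint from $\alpha'$ and $\beta'$, so it does not enter $V$. Hence no curve of $Q'$ borders $V$, and $V$ is a piece of $\gamma'$ alone. As $\chi(V)\geq-2>\chi(\Sigma_2)$, there is a second piece, and $\gamma'$ separates.

It remains to show that $\alpha',\beta'$ are adjacent in $\C(V)$. The piece of $\Sigma_1$ cut along $Q$ that contains $\gamma$ has complexity two, so it carries a pentagon $\gamma,\alpha,\delta,\varepsilon,\beta$. By Lemma \ref{panel}, applied to $Q\cup\{\alpha\}$ and to $Q\cup\{\beta\}$, the disjoint curves $\delta'$ and $\varepsilon'$ both cross $\gamma'$. They therefore contain disjoint essential arcs $u,v$ of $V$ with ends on $\gamma'$, such that $u$ misses $\alpha'$ and $v$ misses $\beta'$. Such an arc misses exactly one curve of $V$, so $u$ and $v$ are not parallel.

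If $V$ is a one-holed torus, then $u$ and $v$ cut it into a disc, and the two curves they determine meet once. If $V$ is a disc with three holes, then $u$ and $v$ cut it into three regions in a row, each containing one hole. The arcs of $\alpha'$ and $\beta'$ then join the middle hole to the other two, and meet only at the middle hole. In both cases $\alpha',\beta'$ are dual.
\end{proof}

The next lemma rests on the fact that an arc has only two ends.

\begin{lemma}\label{nonsep}
If $\alpha$ is non-separating, then so is $\alpha'$.
\end{lemma}

\begin{proof}
Cut $\Sigma_1$ along curves disjoint from $\alpha$ to obtain a torus with $-\chi(\Sigma_1)\geq3$ holes on which $\alpha$ is still non-separating. Draw $\alpha$ horizontally. Three vertical circles, separated from each other by holes, give three disjoint curves dual to $\alpha$. By Lemma \ref{dual}, their images are three disjoint curves dual to $\alpha'$. If $\alpha'$ were separating, all four images would be outer, and three disjoint arcs would each contain an endpoint of the arc of $\alpha'$. This is impossible.
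\end{proof}

We now introduce the signs. Let $\tau_\alpha$ be $T_\alpha$ if $\alpha$ is non-separating, and the left half twist if $\alpha$ is outer. For a dual pair $\alpha,\beta$, fact (A) shows that exactly two curves of $Z(\alpha,\beta)$ are dual to both, namely
\[
\tau_\alpha\beta=\tau_\beta^{-1}\alpha
\qquad\text{and}\qquad
\tau_\alpha^{-1}\beta=\tau_\beta\alpha .
\]
By Lemma \ref{dual}, $\phi$ maps these onto the corresponding two curves for $\alpha',\beta'$. So there is a unique \emph{sign} $e(\alpha,\beta)=e(\beta,\alpha)\in\{1,-1\}$ such that
\begin{equation}\label{sign}
\phi(\tau_\alpha^{s}\beta)=\tau_{\alpha'}^{\,s\,e(\alpha,\beta)}\beta'\qquad\text{for } s=\pm1 .
\end{equation}

\begin{lemma}\label{constant}
If $B$ is the image of the standard system of $\Sigma_1$ under a homeomorphism of $\Sigma_1$, then all dual pairs in $B$ have the same sign.
\end{lemma}

\begin{proof}
Since $B$ is a tree, it suffices to compare pairs $\alpha,\beta$ and $\alpha,\delta$ with $\beta,\delta$ disjoint. The curves $\tau_\alpha\beta$ and $\tau_\alpha\delta$ are disjoint, hence so are their images. If the two signs differed, (\ref{sign}) would give $\iota(\tau_{\alpha'}^{\pm2}\beta',\delta')=0$. But $\tau_{\alpha'}^2$ is $T_{\alpha'}$ or $T_{\alpha'}^2$, and $\beta',\delta'$ are disjoint curves crossing $\alpha'$. This contradicts (B).
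\end{proof}

\begin{lemma}\label{rigid}
Suppose $\Sigma_1=\Sigma_2$ and $\phi$ fixes every curve of the standard system $A$. Then $\phi$ is induced by the identity or by $\rho$.
\end{lemma}

\begin{proof}
Composing $\phi$ with $\rho$ reverses all signs. We may therefore assume that the sign on $A$ is $1$, and must show that $\phi$ fixes every curve. Call a homeomorphic image $B$ of $A$ \emph{good} if $\phi$ fixes its curves and its sign is $1$.

Let $B$ be good, $\alpha\in B$ and $s=\pm1$. We claim that $\tau_\alpha^sB$ is good. Each of its curves either lies in $B$, or has the form $\delta=\tau_\alpha^s\beta$ with $\beta\in B$ dual to $\alpha$ and is then fixed by (\ref{sign}). For such a $\delta$, the three curves $\alpha$, $\delta$ and $\tau_\alpha^{-s}\delta=\beta$ are all fixed, so $e(\alpha,\delta)=1$. Lemma \ref{constant} now gives the claim.

Let $G$ be the group generated by the $\tau_\alpha$ with $\alpha\in A$. Since $f\tau_\alpha^sA=\tau_{f\alpha}^s(fA)$ for $f\in G$, induction on word length shows that every $fA$ is good. By (C), $\phi$ therefore fixes all outer curves if the genus is zero, and all non-separating curves if it is positive.

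Now let $\gamma$ be any separating curve. If one side of $\gamma$ is filled by fixed curves, then $\gamma'$ is disjoint from them, so it is either $\gamma$ or a curve of the other side. A side of positive genus is filled by non-separating curves, and a pair of pants has no curves. Hence outer curves are fixed in positive genus too. Finally, if $\gamma$ is not outer, then each of its sides is filled by non-separating or outer curves, and so $\gamma'=\gamma$.
\end{proof}

It is now enough to find a homeomorphism that is correct on the standard system.

\begin{proof}[Proof of Theorem \ref{core}]
We induct on the genus of $\Sigma_1$. We shall find a homeomorphism $h:\Sigma_1\to\Sigma_2$ agreeing with $\phi$ on the standard system $A$ of $\Sigma_1$. Lemma \ref{rigid}, applied to $h^{-1}\phi$, then shows that $h$ or $h\rho$ induces $\phi$.

Suppose $\Sigma_1$ is a sphere with $n$ holes, and let $\Sigma_2$ have genus $g$ and $m$ holes. Then $3g+m=n$ by Lemma \ref{panel}. By Lemma \ref{dual}, $A'$ is a chain of $n-1$ curves: consecutive curves are dual and other pairs are disjoint. Its curves are thus all non-separating or all outer. In the first case a regular neighbourhood of the chain has genus $\lfloor(n-1)/2\rfloor$, so $n\leq2g+2$. This gives $g+m\leq2$ and $\chi(\Sigma_2)\geq-2$, contrary to hypothesis. So the curves are outer, and their arcs form an embedded path through $n$ holes. Hence $m=n$ and $g=0$. We take for $h$ a homeomorphism of spheres carrying the path of $A$ to the path of $A'$, arc by arc.

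Suppose now that $\Sigma_1$ has positive genus. Let $\alpha$ be a leaf of the tree $A$, let $\beta$ be its neighbour, and put $\gamma=\partial(\alpha,\beta)$. By Lemma \ref{nonsep}, $\alpha'$ is non-separating. Cutting along $\alpha$ and $\alpha'$ therefore gives two connected surfaces, with Euler characteristics unchanged and with genus and complexity lowered by one. By induction, the restriction of $\phi$ to the link of $\alpha$ is induced by a homeomorphism $h$ between them.

On the cut surfaces, $\gamma$ and $h(\gamma)=\gamma'=\partial(\alpha',\beta')$ are outer curves, each surrounding the two new holes. So $h$ takes new holes to new holes. As $\Sigma_1$ and $\Sigma_2$ are orientable, $h$ can be isotoped to respect the gluings. We obtain $h:\Sigma_1\to\Sigma_2$ agreeing with $\phi$ on $\alpha$ and on all curves disjoint from $\alpha$, and in particular on $A-\{\beta\}$.

Both $h(\beta)$ and $\beta'$ lie in the one-holed torus $Z(\alpha',\beta')$ and meet $\alpha'$ once. By (A), $\beta'=T_{\alpha'}^kh(\beta)$ for some $k$. Then $T_{\alpha'}^kh$ agrees with $\phi$ on all of $A$.
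\end{proof}

It remains to bring back the four small surfaces.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Case 1: $\kappa(\Sigma_2)\geq2$.} The image of a pants decomposition shows that the complexities are equal. Using (D), replace any two-holed torus or closed surface of genus two by its quotient sphere. By Theorem \ref{core}, $\phi$ is induced by a homeomorphism $h$ between the resulting surfaces. If no replacement was made, we are done. Otherwise the complexity is at most three and both resulting surfaces are spheres. Neither $\Sigma_i$ is then a three-holed torus, so by hypothesis they are homeomorphic and both were replaced.

A double cover of the sphere is determined by its branch points, so $h$ lifts provided it preserves them, and the lift induces $\phi$. In genus two this is automatic. For the two-holed torus, our hypothesis says that $h$ preserves the set of arcs ending at $p$. As $p$ is the only hole common to all these arcs, $h$ preserves $p$, and hence the set of branch points.

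\emph{Case 2: $\kappa(\Sigma_1)=\kappa(\Sigma_2)=1$.} The surfaces are homeomorphic, and by (A) we may assume that $\phi$ fixes the vertices of a triangle. Each edge of the Farey graph lies in exactly two triangles, whose vertices lie in a common star. If $\phi$ fixes the vertices of one, it must fix those of the other. Any triangle can be reached by crossing edges, so $\phi$ is the identity.

\emph{Case 3: $\kappa(\Sigma_1)>\kappa(\Sigma_2)=1$.} We show that $\phi$ cannot exist. Take a pentagon $\gamma,\alpha,\delta,\varepsilon,\beta$ in a complexity two piece of some (possibly empty) multicurve on $\Sigma_1$. Twisting gives paths $\alpha,\,T_\gamma^k\delta,\,T_\gamma^k\varepsilon,\,\beta$ for all $k\in\mathbb{Z}$, and the curves $T_\gamma^k\delta$ are distinct by (B). Choose slopes on $\Sigma_2$ with $\alpha'=\infty$. By local injectivity, the slopes $\phi(T_\gamma^k\delta)$ are distinct integers, and the slopes $\phi(T_\gamma^k\varepsilon)$ and $\beta'$ are finite. Adjacent finite slopes differ by at most $1$. So infinitely many integers lie within $2$ of $\beta'$, a contradiction.
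\end{proof}

\section*{References.}
\setlength{\parindent}{0em}
\setlength{\parskip}{0.5em}

[AL1] J. Aramayona, C. J. Leininger, \textit{Finite rigid sets in curve complexes}: Journal of Topology and Analysis \textbf{5} (2013) 183--203.

[AL2] J. Aramayona, C. J. Leininger, \textit{Exhausting curve complexes by finite rigid sets}: Pacific Journal of Mathematics \textbf{282} (2016) 257--283.

[BehrMar] J. Behrstock, D. Margalit, \textit{Curve complexes and finite index subgroups of mapping class groups}: Geometriae Dedicata \textbf{118} (2006) 71--85.

[FMar] B. Farb, D. Margalit, \textit{A primer on mapping class groups}: Princeton University Press (2012).

[H] W. J. Harvey, \textit{Boundary structure of the modular group}: in ``Riemann surfaces and related topics'', Annals of Mathematics Studies \textbf{97} (1981) 245--251.

[He1] J. Hern\'andez Hern\'andez, \textit{Exhaustion of the curve graph via rigid expansions}: arXiv:1611.08010.

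[He2] J. Hern\'andez Hern\'andez, \textit{Edge-preserving maps of curve graphs}: arXiv:1611.08328.

[He3] J. Hern\'andez Hern\'andez, \textit{Graph morphisms and exhaustion of curve graphs of low-genus surfaces}: arXiv:2307.15161.

[Irm1] E. Irmak, \textit{Edge preserving maps of the nonseparating curve graphs, curve graphs and rectangle preserving maps of the Hatcher--Thurston graphs}: arXiv:1708.05290.

[Irm2] E. Irmak, \textit{Edge preserving maps of the curve graphs in low genus}: arXiv:1803.08806.

[Iva] N. V. Ivanov, \textit{Automorphisms of complexes of curves and of Teichm\"uller spaces}: International Mathematics Research Notices \textbf{14} (1997) 651--666.

[K] M. Korkmaz, \textit{Automorphisms of complexes of curves on punctured spheres and on punctured tori}: Topology and its Applications \textbf{95} (1999) 85--111.

[LabP] C. Labru\`ere, L. Paris, \textit{Presentations for the punctured mapping class groups in terms of Artin groups}: Algebraic \& Geometric Topology \textbf{1} (2001) 73--114.

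[L] F. Luo, \textit{Automorphisms of the complex of curves}: Topology \textbf{39} (2000) 283--298.

[Sch] P. Schmutz Schaller, \textit{Mapping class groups of hyperbolic surfaces and automorphism groups of graphs}: Compositio Mathematica \textbf{122} (2000) 243--260.

[Sha] K. J. Shackleton, \textit{Combinatorial rigidity in curve complexes and mapping class groups}: Pacific Journal of Mathematics \textbf{230} (2007) 217--232; arXiv:math/0503199.

\end{document}
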